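\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A'}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\be{\mathbf e}
\def\br{\mathbf r}
\def\U{\mathcal U}

\begin{document}

\title{Computable rotation numbers in Thompson-like groups and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A piecewise linear circle map with rational data has rational rotation number
if it is a homeomorphism and its slopes are powers of one integer. Calegari's
train track proof of this fact also applies to affine interval exchanges. We
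determine what happens for affine interval exchanges with arbitrary rational
slopes: the rotation numbers which occur are exactly the computable real
numbers. Slopes $2^i3^j$ and a bounded number of intervals are enough. In
particular $\pi$ and all real algebraic numbers occur, and there is no
computable bound on denominators.
\end{abstract}

\maketitle

\section{Introduction}

Ghys and Sergiescu \cite{GS} proved that every element of Thompson's group $T$
has rational rotation number. Liousse \cite{Liousse} and Calegari
\cite{Calegari} extended this to piecewise linear homeomorphisms of the circle
with rational data whose slopes are powers of one integer. Calegari's proof
splits a train track, and it gives a bound on the denominator.

With other rational slopes, irrational values appear. Boshernitzan \cite{Bosh}
found ratios of logarithms such as $\log 2/\log 3$. Belk, Hyde and Moore
\cite{BHM} found quadratic irrationals, among them $\sqrt2-1$ with slopes
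powers of $3/2$; this answered \cite[Question 4.6]{Calegari}. They asked for a
description of all the values which can occur \cite[Question 5]{BHM}.

As Calegari points out, his argument works for flows carried by train tracks on
surfaces of any genus. The return maps of these flows are affine interval
exchanges: they are piecewise linear and bijective, but need not be continuous.
In this paper we describe the possible rotation numbers completely in that
setting.

\vskip 12pt

A {\em rational PL bijection} is a bijection $t:\R\to\R$ with $t(x+1)=t(x)+1$,
such that $[0,1)$ is a finite union of half-open intervals $[a,b)$ with
rational endpoints, the {\em pieces}, on each of which $t$ is increasing and
affine with rational coefficients. These are the lifts of the rational affine
interval exchanges of the circle. We say that $t$ has {\em rotation number}
$\alpha$ if
$$\frac{t^n(x)-x}{n}\to\alpha \quad\text{uniformly in } x.$$
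For homeomorphisms this is Poincar\'e's definition. A real number is
{\em computable} if some algorithm approximates it by rationals to any
requested accuracy. Our main theorem is the following.

\begin{thmA}
A real number is the rotation number of a rational PL bijection if and only if
it is computable.
\end{thmA}

One direction is easy. The infimum $a_n$ and supremum $b_n$ of $(t^n(x)-x)/n$
are rational numbers which can be computed from $t$ and $n$. Cutting an orbit
into blocks of length $n$ shows that $a_n\le\alpha\le b_n$, and
$b_n-a_n\to0$. So $\alpha$ is computable. We prove the other direction in a
more precise form.

\begin{thmAA}
There is an integer $d$ with the following property. Every computable real
number $\alpha$ is the rotation number of a rational PL bijection $t$ with at
most $d$ pieces, all of whose slopes have the form $2^i3^j$ with $i,j\in\Z$.
Moreover $t$ can be computed from any algorithm for $\alpha$.
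\end{thmAA}

In the language of \cite{Calegari}, switches which multiply width by $2$ give
only rational numbers, while switches which multiply by $2$ and by $3$ give
every number that could possibly occur.

\begin{remark}\label{homeo}
Discontinuities cannot be avoided in Theorem A. For a homeomorphism we have
$|t^n(0)/n-\alpha|\le 1/n$, so $\alpha$ can be computed to within $2^{-b}$ in
time $2^{O(b)}$, and not every computable number has this property. We do not
settle the question of Belk, Hyde and Moore for homeomorphisms.
\end{remark}

Here is an outline of the proof. In \S~2 we attach an interval exchange to a
weighted bipartite graph, and describe its first return maps. In \S~3 we show
that the graph can be chosen so that passing to return maps applies prescribed
matrices to the widths. In \S~4 we choose the matrices to run a counter
machine. In \S~5 we join two copies of the graph. The copies exchange almost no
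mass while the machine computes, and the machine makes them exchange a little,
with a bias of its choosing, whenever it prints. This steers the rotation number
to $\alpha$. Some examples and questions are given in \S~6.

Several ingredients have earlier sources. Our train track is the one in
Penner's construction \cite{Penner}, with affine weights; twisted multicurves
of this kind appear in \cite{Wang}. The example in \cite{BHM} is also analyzed
by return maps, which in that case are periodic. Weakly coupled copies of an
interval exchange go back to Veech \cite{Veech}. In dimension two, orbits of
piecewise affine maps can simulate Turing machines \cite{KCG}; see \cite{GKO}
for a discussion of dimension one. In our construction the computation is done
by the sequence of return maps, not by an orbit. Theorem A is in the spirit of
the classification of entropies by Hochman and Meyerovitch \cite{HM}.

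\section{Train tracks}

A {\em network} is a finite bipartite graph with vertex set $X\sqcup Y$, a
cyclic order on the edges at each vertex, and a {\em weight} $\omega_e$ of the
form $2^i3^j$ on each edge $e$. We allow multiple edges but no isolated
vertices. For $v\in X$ and $v'\in Y$, let $I_{vv'}=I_{v'v}$ be the number of
edges joining them, and put
$$\Omega_{vv'}=\sum_e\omega_e,\qquad \Omega_{v'v}=\sum_e\omega_e^{-1},$$
summing over these edges. The other entries of $I$ and $\Omega$ are zero.

Let $w$ be a vector of positive {\em widths}, one for each vertex. To an edge
$e$ from $v\in X$ to $v'\in Y$ we assign a half-open interval $J_e$ of length
$w_v+\omega_ew_{v'}$, which we cut in two ways. The first cut gives a left part
$J(e,v)$ of length $w_v$ and a right part $J(e,v')$; these are the {\em bands}.
The second gives a left part $J'(e,v')$ of length $\omega_ew_{v'}$ and a right
part $J'(e,v)$. Define a bijection $f_w$ of $\bigsqcup J_e$ as follows. For
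every vertex $v$, on either side, $f_w$ maps $J(e,v)$ increasingly and affinely
onto $J'(e^+,v)$, where $e^+$ follows $e$ at $v$. The slopes are ratios of
weights.

So there is one loop of train track for each vertex, and at each edge two loops
merge, exchange sides and separate. The {\em twist} at $v$ is the linear map
$F_v$ which adds $(\Omega w)_v$ to $w_v$ and fixes the other widths.

\begin{lemma}\label{twist}
Suppose $w=F_vw'$ with $w'$ positive. Then $f_{w'}$ is the first return map of
$f_w$ to a union of subintervals of the $J_e$, and every point lies on an orbit
segment from one visit to the next. If $e$ joins $v$ to $v'$, points of the
band $J(e,v')$ of $f_{w'}$ pass once through each band of $f_w$ at $v$, then
through the band $J(e,v')$ of $f_w$, and return. Points of any other band of
$f_{w'}$ lie in the band of $f_w$ with the same name, and return in one step.
\end{lemma}

\begin{proof}
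Suppose $v\in X$. For an edge $e$ from $v$ to $v'$ put $d_e=\omega_ew_{v'}$, so
that $w_v=w'_v+\sum d_e$, and write $J_e=[0,w_v+d_e)$. Then $f_w$ sends
$x\in[0,w_v)\subset J_e$ to $x+d_{e^+}\in J_{e^+}$. We keep
$[0,w'_v+d_e)\subset J_e$ for each $e$ at $v$, and all of the other $J_e$.

The images of all bands at vertices other than $v$ are kept, and so is the
image of $[0,w'_v)\subset J_e$. The remaining part $[w_v',w_v'+d_e)$ is pushed
to the right by each of the numbers $d_{e'}$ in turn as it travels around $v$.
It stays in the bands at $v$, and outside the kept set, until it comes back to
$J_e$ as $[w_v,w_v+d_e)=J(e,v')$. It returns at the next step. Hence the return
map is $f_{w'}$. These excursions are disjoint and have total length
$\deg(v)\sum d_e$, so they cover what was removed.

If $v\in Y$, measure each $J_e$ from the right, in units of $\omega_e$. This
exchanges the roles of $X$ and $Y$ and inverts the weights, and the same
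argument applies.
\end{proof}

A {\em cocycle} is a function $c$ which is constant on each band. Its
{\em loop sum} $c_v$ is the sum of its values over the bands at $v$. Summing
$c$ up to the first return gives an induced cocycle for $f_{w'}$. By
Lemma~\ref{twist} this adds $c_v$ to the value on $J(e,v')$ for each edge $e$
from $v$ to $v'$. So the loop sums change by
\begin{equation}\label{loops}
c_{v'}\mapsto c_{v'}+I_{v'v}\,c_v .
\end{equation}
Note that widths are governed by $\Omega$ and cocycles by $I$. We write $h$ for
the constant cocycle $1$.

\begin{lemma}\label{average}
Let $w^0,w^1,\dots$ be positive vectors with $w^{n-1}=F_{v_n}w^n$, where every
vertex occurs infinitely often among the $v_n$. Let $c^n$ and $h^n$ be the
cocycles induced by $c$ and $h$. If
$$\liminf_n\ \max_v\ |c^n_v|/h^n_v=0,$$
then the Birkhoff averages of $c$ under $f_{w^0}$ tend to $0$ uniformly.
\end{lemma}

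\begin{proof}
By \eqref{loops} the maximum does not increase with $n$, so it is eventually at
most $\epsilon$. From then on, each change in a value of $c^n$ is at most
$\epsilon$ times the change in the corresponding value of $h^n$. All values of
$h^n$ tend to infinity, so $|c^n|\le2\epsilon h^n$ on every band for some $n$.
Any orbit segment consists of complete returns at stage $n$, together with two
ends of bounded length.
\end{proof}

The next lemma lets us prescribe $\Omega_{vv'}$ and $\Omega_{v'v}$
independently. It is the only place where the prime $3$ is used.

\begin{lemma}\label{weights}
Fix $C$, let $K$ be a sufficiently large integer, and put
$m=\lceil 9K/10\rceil$. Let $A,A'$ be dyadic rationals within $C$ of $K$, with
denominators at most $K^C$. Then there are $m$ numbers $\omega$ of the form
$2^i3^j$, at least five of them equal to $1$, with $\sum\omega=A$ and
$\sum\omega^{-1}=A'$.
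\end{lemma}

\begin{proof}
We subtract pairs $(\omega,\omega^{-1})$ from $(A,A')$ until nothing is left.
Consider the $2$-parts and $3$-parts of the two denominators. Suppose the
largest of these four numbers is $q>1$, and by symmetry that it belongs to $A$.
Let $q'$ be the largest power of the other prime which is less than $q$, and
put $\omega=q'/q\in[1/3,1)$. Subtracting $(\omega,\omega^{-1})$ once or twice
lowers the power $q$ in the denominator of $A$, and creates no denominator
except $q'$. So after $O(\log K)$ subtractions both numbers are integers of
size $K+O(\log K)$.

Six copies of $\omega=2$ and three of $\omega=1/3$ contribute $(13,12)$, and
their inverses contribute $(12,13)$. Using these we reach a pair $(n,n)$ with
$n=K+O(\log K)$, having used $m_0=O(\log K)$ weights. Put $k=n+m_0-m$, which is
$K/10+O(\log K)$. We finish with $k$ copies of
$\{2,2,\frac12,\frac12\}$ and $n-5k$ copies of $1$.
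\end{proof}

\section{Realizing matrices}

Let $S$ be a finite set of {\em instructions}. Let $\be_s$ be the standard
basis of $\R^S$, and put $u(z)=\sum_s z_s$. Suppose that for each $s$ we are
given an integer $\ell_s\ge1$ and a matrix $M_s$, invertible over
$\Z[\Lambda^{\pm1}]$, such that as $\Lambda\to\infty$
\begin{equation}\label{hyp1}
M_sz=\Lambda^{\ell_s}u(z)\,\be_s+G_sz,\qquad G_s=O(\Lambda^{\ell_s-1}),\qquad
M_s^{-1}=O(1).
\end{equation}
Suppose we are also given finitely many {\em gates}. Each gate $g$ is assigned
to one of the sides $X,Y$, and comes with a subset $S_g\subset S$. We require
that $\gamma_g(z)=\sum_{s\in S_g}z_s$ satisfies
\begin{equation}\label{hyp2}
\gamma_g(M_sz)=\gamma_g(z)\quad\text{for } s\notin S_g .
\end{equation}

A {\em round} is a sequence of twists at vertices on one side. These twists
commute. If each $v$ is twisted $P(v)$ times, the round adds $P\,\Omega w$ to
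the widths on that side. Here and below, products and quotients of vectors are
taken entrywise.

\begin{proposition}\label{realize}
There is an integer $D$ such that the following holds for every sufficiently
large power $\lambda$ of $2$. Put $\Lambda=\lambda^5$ and
$n_s=\lambda^{5\ell_s-4}$. There is a network with $|X|=|Y|$, having the gates
among its vertices, in which each vertex of $X$ is joined to each vertex of $Y$
by exactly $m=\lceil 9\lambda/(10D)\rceil$ edges, at least five of weight $1$.
There is also a linear map $z\mapsto w(z)$ with dyadic entries such that:
\begin{enumerate}
\item $w(z)$ is positive if $z\ge0$, $z\ne0$, and $\gamma_g(z)>0$ for all $g$.
\item $w(M_sz)$ is obtained from $w(z)$ by four rounds, on the sides
$X,Y,X,Y$, consisting of $D,\ n_sD,\ D,\ D$ twists. Every vertex which is not a
gate takes part in both rounds on its side.
\item A gate $g$ takes part only if $s\in S_g$. In that case it is twisted once
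in the third round if $g\in X$, and $n_s$ times in the second round if
$g\in Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write down the widths which should appear after each round, and then solve
for $\Omega$. Implied constants do not depend on $\lambda$.

\vskip 6pt
{\em The vertices.} Each side consists of a square array
$(S\cup\{*,\circ\})^2$, the gates of that side, a {\em partner} for each gate,
and some spare vertices. Choose the spare vertices so that $|X|=|Y|$ and
$D=|X|+|S|+2$ is a power of $2$.

On either side, let $\one$ be the vector of ones, and let $\rho_a$ and $\chi_a$
be the indicator vectors of row $a$ and column $a$ of the square. Put
$P_s=\one+\rho_s$ and $T_s=\one+\chi_s$, with the following exceptions. On a
gate $g$ and its partner, $P_s$ has the entries $(0,2)$, and so does $T_s$ if
$s\notin S_g$. The entries of $P_s$ and of $T_s$ sum to $D$. Writing $u$ for
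$u(z)$, define
\begin{align*}
T(z)&=\sum_b z_bT_b, & \eta(z)&=\sum_b z_b(\chi_b-\chi_\circ),\\
R(z)&=\lambda u\one+\eta(z), & R'(z)&=(\lambda^2-1)u\one+\eta(z).
\end{align*}

{\em The widths.} Put $w(z)=(x_0(z),x_1(z))\in\R^X\times\R^Y$, where
$$x_0(z)=T(z),\qquad x_1(z)=\sum_b z_bP_bR(\be_b)+\lambda^{-1}T(z).$$
This satisfies (1). Write $z'=M_sz$, and define intermediate widths on $X$ and
$Y$ by
\begin{align*}
x_2^s(z)&=x_0(z)+P_sR'(z),\\
x_3^s(z')&=x_1(z')-P_sR(z')
=\sum_{b\ne s}z'_b(\rho_b-\rho_s)R(\be_b)+\lambda^{-1}T(z').
\end{align*}
We will find $\Omega$ such that, for all $s$ and $z$,
\begin{equation}\label{want}
\begin{aligned}
\Omega x_1(z)&=R'(z), & n_sT_s\,\Omega x_2^s(z)&=x_3^s(z')-x_1(z),\\
\Omega x_0(z)&=R(z), & T_s\,\Omega x_3^s(z')&=x_0(z')-x_2^s(z).
\end{aligned}
\end{equation}
Then the rounds with multiplicities $P_s,\ n_sT_s,\ T_s,\ P_s$ produce
$x_2^s(z)$, $x_3^s(z')$, $x_0(z')$ and $x_1(z')$ in turn, which proves (2)
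and (3).

An entry of $T_s$ vanishes only at a gate with $s\notin S_g$. There the two
equations on the right of \eqref{want} hold automatically, by \eqref{hyp2}. We
ignore those entries from now on, taking the corresponding targets below to be
zero.

\vskip 6pt
{\em The targets.} Put $K=\lambda/D$. We look for $\Omega$ with entries
$K+W_{vv'}$ for $v,v'$ on opposite sides. The entries of $P_s\eta(z)$ and of
$(\rho_b-\rho_s)R(\be_b)$ sum to zero. Hence $K$ times the sum of the entries
of $x_0(z),\ x_1(z),\ x_2^s(z),\ x_3^s(z')$ is, respectively,
$$\lambda u,\qquad(\lambda^2+1)u,\qquad\lambda^3u,\qquad u(z').$$
So \eqref{want} is equivalent to
\begin{equation}\label{targets}
\begin{aligned}
Wx_0(z)&=\eta(z), & Wx_2^s(z)&=\frac{x_3^s(z')-x_1(z)}{n_sT_s}-\lambda^3u\one,\\
Wx_1(z)&=\eta(z)-2u\one, & Wx_3^s(z')&=\frac{x_0(z')-x_2^s(z)}{T_s}-u(z')\one.
\end{aligned}
\end{equation}

The targets for $x_0$ and $x_1$ are $O(\|z\|)$. So is the target for $x_2^s$.
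Indeed, the maps $x_1$ and $x_3^s$ have norm $O(\lambda)$, and
$x_3^s(\be_s)=\lambda^{-1}T_s$, so \eqref{hyp1} gives
$$x_3^s(z')=\lambda^3n_s\,u\,T_s+O(n_s\|z\|),\qquad x_1(z)=O(n_s\|z\|).$$

For $x_3^s$ we use the coordinates $\zeta_s=\lambda^{-1}z'_s$ and
$\zeta_b=z'_b$ for $b\ne s$. We claim that its target is $O(\|\zeta\|)$. First,
$$x_0(z')/T_s-u(z')\one=\sum_{b\ne s}z'_b\,(T_b/T_s-\one)=O(\|\zeta\|).$$
Next, \eqref{hyp1} gives
$M_s^{-1}\be_s=\Lambda^{-\ell_s}(\be_s-M_s^{-1}G_s\be_s)=O(\Lambda^{-1})$, so
$\|z\|=O(\|\zeta\|)$. Finally
$u=\Lambda^{-\ell_s}(u(z')-u(G_sz))=O(\lambda^{-4}\|\zeta\|)$. Thus
$x_2^s(z)=O(\lambda^2|u|+\|z\|)=O(\|\zeta\|)$, which proves the claim.

\vskip 6pt
{\em Solving for $W$.} For $a,b\in S$, consider the following functionals of
the entries in the square:
$$\Delta_{ab}x=x_{ab}-x_{a*}-x_{*b}+x_{**},\qquad \partial_bx=x_{*b}-x_{**}.$$
Their values are
$$\begin{array}{c|cccc}
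 & x_0(z) & x_2^s(z) & x_1(z) & x_3^s(z')\\ \hline
\Delta_{ab} & 0 & \delta_{as}z_b & \delta_{ab}z_b & (\delta_{ab}-\delta_{as})z'_b\\
\partial_b & z_b & 2z_b & (1+\lambda^{-1})z_b & \lambda^{-1}z'_b
\end{array}$$
Say that a functional {\em reads} a coordinate on one of these families of
vectors if it equals that coordinate there, and vanishes on all other families
on the same side. From the table:
\begin{itemize}
\item $\partial_b-2\sum_a\Delta_{ab}$ reads $z_b$ on $x_0$;
\item $\Delta_{sb}$ reads $z_b$ on $x_2^s$;
\item $\sum_a\Delta_{ab}$ reads $z_b$ on $x_1$;
\item $-\Delta_{sb}$ reads $\zeta_b$ on $x_3^s$, for $b\ne s$;
\item $\partial_s-\sum_a\Delta_{as}-\lambda^{-1}\Delta_{ss}$ reads $\zeta_s$ on
$x_3^s$.
\end{itemize}
Substitute these functionals for the coordinates in the targets
\eqref{targets}, and add over the families on each side. The resulting $W$
solves \eqref{targets} and has entries $O(1)$. These entries are fixed Laurent
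polynomials in $\lambda$ with dyadic coefficients, so their denominators are
$\lambda^{O(1)}$. Lemma~\ref{weights}, applied to each pair of vertices, now
gives a network with matrix $\Omega$. The cyclic orders are arbitrary.
\end{proof}

\section{Counter machines}

A {\em counter machine} has finitely many states, and counters numbered
$1,\dots,\kappa-1$ which hold nonnegative integers. A step depends on the state
and on which counters are zero. It changes the state, and changes at most one
counter by $\pm1$. Such machines compute all partial computable functions
\cite{Minsky}.

Let $\varphi_0,\varphi_1,\dots$ be a standard enumeration of these functions.
We fix a machine $\U$ which never stops, and in which certain states
{\em print} $+$ or $-$. Started with $E$ in its first counter and zero in the
others, it evaluates $\varphi_E(0),\varphi_E(1),\dots$ in turn. After each
evaluation it prints $+$ if the value was $0$, and $-$ otherwise.

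\vskip 12pt

The set $S$ consists of a {\em blank} $0$, instructions $B,C_1,\dots,C_\kappa$,
and {\em heads} $(q,\epsilon)$, where $q$ is a state and
$\epsilon=(\epsilon_0,\dots,\epsilon_\kappa)\in(\Z/2)^{\kappa+1}$. We put
$\ell_s=\kappa+1$ for heads and $\ell_s=1$ otherwise. As coordinates on $\R^S$
we use $u$, together with $y_s=z_s$ for $s\ne0$.

We define $M_s$ by describing $M_s^{-1}$. The blank replaces $u$ by
$u/\Lambda$. Every other instruction $s$ first replaces $y_s$ by $y_s-u$, and
then continues as follows.
\begin{itemize}
\item The instructions $B$ and $C_i$ replace $u$ by $u/\Lambda$, and permute
the coordinates of the heads by changing $\epsilon$. Namely, $B$ adds $1$ to
$\epsilon_0$, and $C_\kappa$ adds $1$ to $\epsilon_\kappa$, while $C_i$ for
$i<\kappa$ adds $\epsilon_\kappa$ to $\epsilon_i$.
\item A head $s=(q,\epsilon)$ replaces $u$ by
$\Lambda^{-\kappa-1}\bigl(u+(1-\Lambda^{-\kappa-1})y_s\bigr)$. Consider the
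step which $\U$ takes from $q$ when the zero counters are those with
$\epsilon_i=0$, and let $q'$ be the new state. The head exchanges $y_s$ with
$y_{(q',0)}$, and then multiplies $y_{(q',0)}$ by $\Lambda^{-\kappa}$. If the
step increases counter $i$, it multiplies $y_{C_i}$ by $\Lambda^{-\kappa}$. If
the step decreases counter $i$, it multiplies $y_{C_j}$ by $\Lambda^{-\kappa}$
for all $j\ne i$.
\end{itemize}
Clearly $M_s^{-1}=O(1)$. Reversing the operations, for $s\neq 0$ we get
$$M_s(u,y)=(\Lambda^{\ell_s}u-\theta\tilde y_s)\,\be_s+(0,\tilde y),$$
where $|\theta|\le1$, and $\tilde y$ is obtained from $y$ by permuting
coordinates and multiplying some of them by $\Lambda^{\ell_s-1}$. For the blank
the same holds with $\theta=0$ and $\tilde y=y$. So \eqref{hyp1} is satisfied.

There are three gates, $g\in X$ and $g_+,g_-\in Y$. The set $S_g$ consists of
all heads. The set $S_{g_\pm}$ consists of $B$ and the heads $(q,\epsilon)$ for
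which $q$ prints $\pm$ and $\epsilon_0=1$. An instruction outside one of these
sets at most permutes the coordinates belonging to that set. So \eqref{hyp2} is
satisfied.

Apply Proposition~\ref{realize}, and fix once and for all a value of $\lambda$
for which $m\ge1000$ and $\Lambda>2(\kappa+2)$.

\begin{lemma}\label{run}
Given $E\ge0$ and $L\ge1$, one can compute a sequence of instructions
$s_1,s_2,\dots$ and dyadic vectors $z^0,z^1,\dots$ such that
$z^{n-1}=M_{s_n}z^n$ and every $w(z^n)$ is positive.

The sequence consists of $L$ blanks followed by {\em laps} $j=0,1,\dots$. Lap
$j$ consists of a head, then $L+j$ blanks, then $B$, then at least $L+j$
instructions which are blanks or $C_i$. Its head has $\epsilon_0=1$ and carries
the state of $\U$ after $j$ steps on input $E$.
\end{lemma}

\begin{proof}
We keep track of $\kappa+2$ {\em pulses}: one whose type is a head, and one of
each type $B,C_1,\dots,C_\kappa$. Each is due at some integer time. At time
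$\tau$, and with {\em period} $N$, they are represented by the vector with
$$u=\Lambda^{-\tau}-\Lambda^{-\tau-N},\qquad
y_s=\begin{cases}\Lambda^{-\sigma}&\text{if a pulse of type $s$ is due at time
$\sigma$,}\\ 0&\text{if there is no pulse of type $s$.}\end{cases}$$
If a pulse is due now, we apply $M_s^{-1}$ for its type $s$. Otherwise we apply
the blank. The result has the same form at time $\tau+\ell_s$. Indeed, when a
pulse is due we have $y_s-u=\Lambda^{-\tau-N}$, so it becomes due again at time
$\tau+N$. A head then increases $N$ by $\kappa+1$, and each multiplication by
$\Lambda^{-\kappa}$ delays a pulse by $\kappa$.

In lap $j$, let the head be due at time $\tau_j$ and $B$ at time $\tau_j'$.
The pulse $C_i$ will be due at time $\tau_j'+\kappa o_i+i$ for some $o_i\ge0$,
and counter $i$ will hold $o_i-o_\kappa$. We start at time $0$ with $o_1=E$,
the other $o_i$ zero, and $\tau_0=L$. We choose $\tau_0'$ and the initial
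period so that the equations
\begin{equation}\label{gaps}
\tau_j'-\tau_j=L+j+\kappa+1,\qquad \tau_{j+1}-\tau_j'=L+\kappa(E+j+2)+1
\end{equation}
hold for $j=0$. The first head carries the initial state, has $\epsilon_0=1$,
and has $\epsilon_i=0$ exactly for the zero counters.

If the period just before $\tau_j$ is $N$, then $\tau_{j+1}=\tau_j+N+\kappa$,
while $B$ and the $C_i$ are postponed by $N+\kappa+1$ when they fall due. It
follows that \eqref{gaps} holds for all $j$. After the head of lap $j$ we have
$o_i\le E+j+1$. So the $C_i$ fall due strictly between $\tau'_j$ and
$\tau_{j+1}$, at times which are distinct modulo $\kappa$.

Each head performs one step of $\U$ on the counters and resets $\epsilon$ to
$0$. Then $B$ sets $\epsilon_0=1$. For $i<\kappa$, the pulse $C_i$ sets
$\epsilon_i=1$ exactly when it comes after $C_\kappa$, that is, when
$o_i>o_\kappa$. So the next head tests the counters correctly.

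Immediately after a head no pulse is due, so $z_0=u-\sum y_s>0$. Also every
$\gamma_g$ is positive. Hence $w(z^n)$ is positive at these times. Since twists
preserve positivity, it is positive at all earlier times too.
\end{proof}

\section{Steering the rotation number}

Take two copies of our network, and write $v^1,v^2$ for the copies of a vertex
$v$. In each copy, remove five edges of weight $1$ between $g$ and $g_+$, and
five between $g$ and $g_-$. Then add
\begin{itemize}
\item five edges of weight $1$ from $g^1$ to $g_+^2$, and five from $g^2$ to
$g_-^1$;
\item four edges of weights $2,2,\frac12,\frac12$ from $g^2$ to $g_+^1$, and
four such edges from $g^1$ to $g_-^2$.
\end{itemize}
Each of these sets of weights has sum $5$, and so does its set of inverses.
Therefore, on widths which agree in the two copies, $\Omega$ acts as before. We
use the widths $w(z^n)$ of Lemma~\ref{run} in both copies, and perform each
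twist in both copies. Together with the widths between rounds, this gives a
sequence as in Lemma~\ref{average}. Let $f$ be the interval exchange with
widths $w(z^0)$.

The edge counts, however, are no longer symmetric. The $2\times2$ block of $I$
with rows $g_\pm^1,g_\pm^2$ and columns $g^1,g^2$ is $m\,\mathrm{Id}+A_\pm$,
where
$$A_+=\begin{pmatrix}-5&4\\5&-5\end{pmatrix},\qquad
A_-=\begin{pmatrix}-5&5\\4&-5\end{pmatrix}=A_+^T .$$
For all other pairs of vertices on opposite sides, the block is
$m\,\mathrm{Id}$.

\vskip 12pt

Consider a cocycle which takes one value on the bands at vertices of the first
copy, and another on those of the second. Let $\br_0\in\R^2$ be this pair of
values. We record the loop sums at $v^1,v^2$ as a vector in $\R^2$. By
\eqref{loops}, all vertices of $X$ which are not gates have a common loop sum
$x$ at every stage, and those of $Y$ have a common loop sum $y$. Write the loop
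sums of $g$ and $g_\pm$ as $x+\delta$ and $y+\delta_\pm$.

Put $\mu=mD$. In passing to return maps we undo the four rounds of an
instruction $s$ in reverse order. By \eqref{loops} they act as follows.
\begin{enumerate}
\item[(i)] Add $\mu y$ to $x$.
\item[(ii)] Add $\mu x$ to $y$. If $s\in S_g$, also add $m\delta$ to $y$, and
add $A_\pm(x+\delta)$ to $\delta_\pm$ for both signs.
\item[(iii)] Add $n_s\mu y$ to $x$. For each sign with $s\in S_{g_\pm}$, also
add $n_sm\delta_\pm$ to $x$ and $n_sA_\mp(y+\delta_\pm)$ to $\delta$.
\item[(iv)] Add $\mu x$ to $y$.
\end{enumerate}
Let $\bar x,\bar y$ be the scalars which start at $m|X|$ and evolve by the
first sentence of each rule. Between instructions we have
$\bar x\le\bar y\le2\mu\bar x$. Define the {\em normalized state}
$$\Sigma=(x/\bar x,\ y/\bar y,\ \delta/\bar y,\ \delta_+/\bar y,\
\delta_-/\bar y),$$
and put $[\br]=(\br,\br,0,0,0)$. We use the maximum norm. Let $\Sigma_j$ be the
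normalized state at the start of lap $j$, and $\br_j$ its second entry; the
proof below shows that this agrees with our definition of $\br_0$. Constants
$C$ in this section depend only on the network. Put $p=m/\mu^2\le1/1000$.

\begin{lemma}\label{mixing}
Let $L$ be sufficiently large. There are numbers $p_j$, independent of the
cocycle, such that
$$\|\Sigma_j-[\br_j]\|\le C2^{-L-j}\|\br_j\|,\qquad
\|\br_{j+1}-(1+p_jA_j)\br_j\|\le C2^{-L-j}\|\br_j\|.$$
Here $A_j=A_\pm$ and $p/6\le p_j\le p$ if the head of lap $j$ prints $\pm$,
and $p_j=0$ and $A_j=0$ if it does not print.
\end{lemma}

\begin{proof}
Each instruction acts on $\Sigma$ by a linear map of norm at most $C$. A blank
or a $C_i$ twists no gate. It replaces the first two entries by convex
combinations of them, at least halves their difference, and at least halves the
other three entries. At time $0$ the first two entries equal $\br_0$. The
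others are at most $\|\br_0\|$, since the degree of a gate is within $2$ of
$m|X|$. So the first inequality holds for $j=0$.

Now apply a head or $B$ to a state $[\br]$. Unless the instruction prints, it
does not twist gates on both sides, so the first two entries remain equal to
$\br$. Suppose that it prints $\pm$. Let $\bar x_1,\bar y_1,\bar x_2,\bar y_2$
be the scalars produced by (i)--(iv). Rule (ii) makes
$\delta_\pm=\bar x_1A_\pm\br$. After (iii) and (iv) the first two entries are
$\br+p'A_\pm\br$ and $\br+p''A_\pm\br$, where
$$p'=n_sm\bar x_1/\bar x_2,\qquad p''=p'\mu\bar x_2/\bar y_2 .$$
We have $n_s\mu^2\bar x_1\le\bar x_2\le3n_s\mu^2\bar x_1$ and
$\mu\bar x_2\le\bar y_2\le2\mu\bar x_2$. Hence $p/6\le p''\le p'\le p$. After
the blanks which follow, the second entry is $(1+p_jA_\pm)\br$ for some $p_j$
between $p''$ and $p'$.

Finally, let $\Sigma$ be the actual state just before the head or the $B$ of
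lap $j$. Let $\Sigma'$ be the state just before the next instruction of either
kind, and let $\br,\br'$ be the second entries. At least $L+j$ instructions
without gates come in between. So
$$\|\Sigma'-[\br']\|\le C2^{-L-j}\|\Sigma\|,\qquad
\|\br'-(1+p_jA_j)\br\|\le C\|\Sigma-[\br]\|,$$
where the term $p_jA_j$ is omitted for $B$. For large $L$, induction shows that
$\|\Sigma\|\le2\|\br\|$ and $\frac12\|\br\|\le\|\br'\|\le2\|\br\|$ at every
stage. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem A']
Adding an integer to $t$ adds it to the rotation number, so we may assume that
$|\alpha|\le1$. Let $k$ be the cocycle equal to $200$ on the first copy and
$-200$ on the second, and put $c=k-\alpha$. We will choose the input $E$ so
that Lemma~\ref{average} applies to $c$. The constant $L$ is large, and does
not depend on $\alpha$ or $E$.

\vskip 6pt
{\em The effect of printing.} For the cocycle $c$, write $\br_j=(r_j^1,r_j^2)$
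and put
$$d_j=r_j^1-r_j^2,\qquad \xi_j=(r_j^1+r_j^2)/d_j .$$
Thus $d_0=400$ and $|\xi_0|\le1/200$. The matrix $1+p_jA_\pm$ multiplies $d$ by
$1-p_j(19\pm\xi)/2$, and changes $\xi$ by
$$\pm\frac{p_j}{2}\cdot\frac{1\pm18\xi+\xi^2}{1-p_j(19\pm\xi)/2}.$$
Suppose $d_j>0$ and $|\xi_j|\le1/40$. Then $\|\br_j\|\le d_j$, and
Lemma~\ref{mixing} gives
\begin{equation}\label{shrink}
0<d_{j+1}\le(1-9p_j)(1+C2^{-L-j})\,d_j .
\end{equation}
It also shows that $\xi_{j+1}-\xi_j$ lies in $[0,p]$ if lap $j$ prints $+$,
lies in $[-p,0]$ if it prints $-$, and is zero otherwise, in each case up to an
error of at most $\varepsilon_j=C2^{-L-j}$. We take $L$ so large that
$\sum\varepsilon_j\le1/400$.

\vskip 6pt
{\em The choice of input.} Define a partial function $\psi(E,i)$ as follows.
Run $\U$ on input $E$ until it has printed $i$ signs, and let $j(i)$ be the
number of the next lap; in particular $j(0)=0$. Compute $\xi_{j(i)}$ to within
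$1/400$. Return $0$ if the computed value is at most $0$, and return $1$
otherwise. The vector $\br_{j(i)}$ is an affine function of $\alpha$, whose
rational coefficients are determined by the run so far. So $\psi$ is partial
computable, and it is defined whenever $i$ signs are printed and
$d_{j(i)}\ne0$.

By Kleene's recursion theorem \cite[Chapter 11]{Rogers}, there is an $E$ with
$\varphi_E(i)=\psi(E,i)$ for all $i$. It can be computed from an algorithm for
$\psi$, and so from an algorithm for $\alpha$. We use this input.

We claim that $d_j>0$ and
\begin{equation}\label{trapped}
|\xi_j|\le\frac1{100}+\sum_{l<j}\varepsilon_l\le\frac1{80}
\end{equation}
for all $j$. Assume this up to lap $j$. Then $d_{j+1}>0$ by \eqref{shrink}. If
lap $j$ does not print, the bound for $\xi_{j+1}$ is clear. Suppose it prints
$+$, with $i$ signs printed earlier. Then $\xi_{j(i)}\le1/400$, and nothing has
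been printed since lap $j(i)$ began, so $\xi_j\le1/200$. Therefore
$$\xi_j-\varepsilon_j\le\xi_{j+1}\le\frac1{200}+p+\varepsilon_j,$$
which gives \eqref{trapped} for $j+1$. The case of $-$ is symmetric.

Since $d_j$ never vanishes, induction on $i$ shows that every $\varphi_E(i)$ is
defined. So $\U$ prints infinitely often, and $p_j\ge p/6$ for infinitely
many $j$.

\vskip 6pt
{\em Convergence.} By \eqref{shrink} and Lemma~\ref{mixing}, at the start of
lap $j$ every loop sum of $c$ satisfies
$$|c_v|\le C\bar x\prod_{l<j}(1-9p_l).$$

Now apply Lemma~\ref{mixing} to $h$, for which $\br_0=(1,1)$. The matrix
$1+p_jA_j$ is nonnegative, with row sums between $1-p_j$ and $1$. So for large
$L$ we have $\|\br_j\|\le2$, and the smaller entry of $\br_j$ satisfies
$$\min\br_{j+1}\ge(1-p_j)\min\br_j-C2^{-L-j}.$$
Put $\Pi_j=\prod_{l<j}(1-p_l)$. Since $\Pi_j\ge(0.999)^j$, the sum of the
errors divided by $\Pi_{j+1}$ is $O(2^{-L})$. Hence $\min\br_j\ge\Pi_j/2$ for
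large $L$, and $h_v\ge\bar x\,\Pi_j/4$ for every vertex. Therefore
$$\max_v\frac{|c_v|}{h_v}\le C\prod_{l<j}\frac{1-9p_l}{1-p_l}\to0 .$$
By Lemma~\ref{average}, the Birkhoff averages of $k$ under $f$ tend to $\alpha$
uniformly.

Lay the intervals $J_e$ end to end, and rescale their union to $[0,1)$. Define
$$t(x+n)=f(x)+k(x)+n\qquad(x\in[0,1),\ n\in\Z).$$
This is a rational PL bijection with slopes of the form $2^i3^j$. Since
$t^n(x)=f^n(x)+\sum_{l<n}k(f^l(x))$ for $x\in[0,1)$, its rotation number is
$\alpha$. It has one piece for each band, and the network does not depend on
$\alpha$. Finally, $t$ is computed from $E$ by Lemma~\ref{run}.
\end{proof}

This also completes the proof of Theorem A.

\section{Examples}

\begin{example}
Every real algebraic number is a rotation number, as are $e$, $\pi$, $\log2$
and Euler's constant. The maps constructed for all these numbers, reduced
modulo $1$, have the same slopes and permute their intervals in the same way.
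Only the lengths of the intervals differ.
\end{example}

\begin{example}
The interval exchange can be taken in Stein's group $V_{2,3}$ \cite{Stein},
whose elements have slopes $2^i3^j$ and break points in $\Z[1/6]$. Before
rescaling, the break points of $f$ lie in $\Z[1/6]$, and the total length is
$n/6^l$ for some integers $n,l$. Instead of rescaling, cut the domain into $n$
equal parts, and map these to the parts of a subdivision of $[0,1)$ into
standard dyadic intervals. This conjugates $f$ into $V_{2,3}$ without changing
the averages of $k$.
\end{example}

\begin{example}
For every computable $\beta\in(0,1)$ there is a rational affine interval
exchange of $[0,1)$, and a rational $b$, such that every orbit visits $[0,b)$
with frequency $\beta$.

To see this, choose $n$ so that $n_0=\lfloor n\beta\rfloor$ lies in
$[200,n-200]$. Construct $f$ and $k$ for $\alpha=n\beta-n_0$. On
$[0,1)\times\{1,\dots,n\}$, send $(x,i)$ to $(x,i+1)$ for $i<n$, and $(x,n)$ to
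$(f(x),1)$. The set where $i\le n_0+k(x)$ is a finite union of intervals, and
it is visited with frequency $(n_0+\alpha)/n=\beta$. Now lay out the intervals
with these ones first, and rescale.
\end{example}

\begin{example}
Nothing like the denominator bound of \cite{Calegari} survives. Given a Turing
machine, put $\alpha=1/n$ if it halts at step $n$, and $\alpha=0$ if it never
halts. Simulating the machine approximates $\alpha$, so Theorem A' computes a
map $t$ with this rational rotation number. If the denominator could be bounded
by a computable function of the coefficients of $t$, we could solve the halting
problem. So no such bound exists, even for maps with at most $d$ pieces.
\end{example}

Lemma~\ref{weights} uses two independent slopes to produce large denominators
from weights of bounded size. A single slope does not allow this.

\begin{question}
Let $r>1$ be rational but not an integer. Is every computable number the
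rotation number of a rational PL bijection whose slopes are powers of $r$?
\end{question}

Our machine may take as long as it likes between two printed signs. By
Remark~\ref{homeo}, a homeomorphism cannot wait in this way.

\begin{question}
Is $\sqrt[3]{2}$ the rotation number of a rational PL homeomorphism?
\end{question}

\end{document}
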